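# A short proof of Zheng's theorem on BCH codes beyond the Bose distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng recently determined the parameters of a family of primitive narrow-sense BCH codes whose minimum distance exceeds the Bose distance by $q^s$. That proof obtains minimum-weight codewords from rank results that rest on the theory of association schemes. We give a short, self-contained proof of the full theorem. We construct the codewords directly, by composing one quadratic function with one linearized polynomial. The construction makes no distinction between the parities of $q$ or $m$, and for fixed $q$ it takes time polynomial in $m$.

## 1. Introduction

Let $q=p^e$ with $p$ prime, let $K=\mathbb F_{q^m}$ and $n=q^m-1$, and let $\beta$ be a primitive element of $K$. The primitive narrow-sense BCH code of designed distance $\delta$ is
$$
\mathcal C_\delta=\Big\{c\in\mathbb F_q^n:\ \sum_{j=0}^{n-1}c_j\beta^{aj}=0\ \text{ for }1\le a<\delta\Big\}.
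$$
Its Bose distance $d_B$ is the largest $\delta'$ with $\mathcal C_{\delta'}=\mathcal C_\delta$. Its minimum distance $d$ satisfies $d\ge d_B\ge\delta$.

We prove the main theorem of Zheng [13] and its companion.

**Theorem 1.** *Let $3\le\ell<m-1$ and $\lfloor m/(\ell+1)\rfloor\le i\le s<\lfloor (m-1)/\ell\rfloor$. Put $\delta=q^m-q^{m-1}-q^{m-1-i}-q^s-1$. Then $\mathcal C_\delta$ has $d_B=\delta$ and $d=\delta+q^s$, and*
$$
\dim\mathcal C_\delta=1+m(s-i+2)+\frac m2(m-2i+1)+\sum_{k=3}^{\ell}\frac mk\binom{m-ki-1}{k-1}.
$$

**Theorem 2.** *Let $m\ge4$ and $1\le i\le\lfloor m/2\rfloor$. Put $\delta=q^m-q^{m-1}-q^{m-1-i}-1$. Then $\mathcal C_\delta$ has $d=d_B=\delta$, and*
$$
\dim\mathcal C_\delta=1+m+\frac m2(m-2i+1)+\sum_{k=3}^{\lfloor m/(i+1)\rfloor}\frac mk\binom{m-ki-1}{k-1}.
$$

### Previous work

The minimum distance in Theorem 2 is due to Berlekamp [2] for $q=2$ (see also Kasami and Lin [5]), and to Li [7] for general $q$ and $i\ge\lfloor m/3\rfloor$.

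The idea of proving $d>d_B$ by divisibility of weights goes back to Kasami and Tokura [6]. Zheng, Yang, Zhang, Yan and Xiong [15] used it to disprove Charpin's conjecture that $d-d_B\le4$. They proved Theorem 1 for $\ell=3$, $i=\lfloor m/4\rfloor$ and $m\ge13$, except for the upper bound on $d$ when $q>2$. Zheng [13] proved both theorems as stated.

The deepest part of the proof in [13] is the existence of a word of weight $q^m-q^{m-1}-q^{m-1-i}-1$. It starts from Li's result that certain spaces of bilinear forms contain a form of a specified small rank. That result rests on the association schemes of alternating and symmetric forms [4, 10]; see also [11]. The proof then treats four cases, according to the parities of $q$, $m$ and the rank, using the classification of quadratic forms and their solution counts. Finally it applies the good zero-set criterion of [14].

### What is new

The two theorems are Zheng's. The contribution here is the proof.

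1. **A direct construction of minimum-weight words** (Proposition 4). It uses only linear algebra, an averaging argument, and the fact that a quadratic form in three variables has a nontrivial zero. It replaces the association schemes, the rank results, the classification of forms, the four cases and the good zero-sets.
2. **One description of the exponents** (Lemma 5). It gives the Bose distance, the Reed–Muller containment and the dimension together. These are three separate arguments in [13], one of which needs an auxiliary inequality and an exceptional case. The idea of counting by cyclic gaps is taken from [13, 15].
3. **An algorithm** (Corollary 6). For fixed $q$ and all allowed $m$ and $i$, the proof finds a minimum-weight word in time polynomial in $m$.

The lower bound on $d$ follows the divisibility strategy of [6, 13, 15]. We need only a weak form of Ax's theorem [1], and we prove it in Section 3. Thus the proofs rely on nothing beyond textbook algebra.

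The recent preprint [16] concerns further families of BCH codes. Its full text was not available to me, and the comparison above does not cover it.

## 2. Codewords as polynomials

We recall the standard Mattson–Solomon description. Every $c\in K^n$ can be written as $c_j=f(\beta^j)$ for a unique polynomial $f=\sum_{u=0}^{n-1}f_ux^u\in K[x]$. Then
$$
\sum_j c_j\beta^{aj}=-f_{n-a}\qquad(1\le a\le n).
$$
Moreover, $c\in\mathbb F_q^n$ if and only if $f^q\equiv f\pmod{x^n-1}$, that is,
$$
f_{qu\bmod n}=f_u^{\,q}\quad\text{for all }u. \tag{1}
$$
This also forces $f(0)\in\mathbb F_q$. So, with $E=n-\delta$, we may identify $\mathcal C_\delta$ with
$$
\mathcal P_E=\{f\in K[x]:\ \deg f\le E,\ f(K)\subseteq\mathbb F_q\}.
$$

Let $N(f)$ be the number of zeros of $f$ in $K$. The weight of $f$ is at least $n-N(f)$, with equality if $f(0)\neq0$. Every nonzero $f\in\mathcal P_E$ has a translate $f(x+a)\in\mathcal P_E$ that does not vanish at $0$. Hence
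$$
d(\mathcal C_\delta)=n-\max\{N(f):\ 0\ne f\in\mathcal P_E\}. \tag{2}
$$

Write each exponent $u\in\{0,\dots,n-1\}$ as a word of $m$ digits in base $q$. Multiplication by $q$ modulo $n$ shifts this word cyclically. Call $u$ *admissible* if all its cyclic shifts are at most $E$.

By (1), only admissible exponents occur in elements of $\mathcal P_E$. An orbit of $t$ admissible exponents carries one free coefficient, which ranges over $\mathbb F_{q^t}$. Therefore
$$
\dim\mathcal C_\delta=\text{the number of admissible exponents}. \tag{3}
$$
If $E$ itself is admissible, this number drops when $E$ is replaced by $E-1$, and so $d_B=\delta$.

## 3. Divisibility

The next lemma is a weak form of Ax's theorem [1]. The proof passes to the prime field, as in Moreno and Moreno [8], and uses binomial expansions in the spirit of Wilson [12]. Let $v$ be the $p$-adic valuation, with $v(p)=1$.

**Lemma 3.** *Let $m,\ell\ge1$, and let $F\in\mathbb F_q[x_1,\dots,x_m]$ have degree at most $\ell$. The number $N$ of zeros of $F$ in $\mathbb F_q^m$ satisfies $v(N)\ge e(m/\ell-1)$.*

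*Proof.* Let $\zeta$ be a primitive complex $p$-th root of unity, and extend $v$ to $\mathbb Q(\zeta)$, so that $v(\zeta-1)=1/(p-1)$. With $\operatorname{tr}$ the trace from $\mathbb F_q$ to $\mathbb F_p$, we have
$$
qN=\sum_{c\in\mathbb F_q}\ \sum_{x\in\mathbb F_q^m}\zeta^{\operatorname{tr}(cF(x))}.
$$
It suffices to show that each inner sum has valuation at least $em/\ell$.

In coordinates over $\mathbb F_p$, the function $\operatorname{tr}(cF(x))$ is a polynomial of degree at most $\ell$ in $em$ variables. Lift it to a polynomial $G$ of degree at most $\ell$ with nonnegative integer coefficients. The inner sum is then the finite sum
$$
\sum_{k\ge0}(\zeta-1)^k\sum_{y\in\{0,\dots,p-1\}^{em}}\binom{G(y)}k .
$$
The polynomial $\binom{G(y)}k$ is integer-valued and has degree at most $k\ell$. By Newton's interpolation formula, it is an integer combination of products $\prod_a\binom{y_a}{k_a}$ with $\sum_a k_a\le k\ell$.

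Summing such a product over $y$ gives $\prod_a\binom p{k_a+1}$. Each factor is divisible by $p$ unless $k_a=p-1$. If exactly $t$ of the $k_a$ equal $p-1$, then $t(p-1)\le k\ell$. The corresponding term therefore has valuation at least
$$
\frac k{p-1}+(em-t)\ \ge\ \frac t\ell+(em-t)\ \ge\ \frac{em}\ell. \qquad\blacksquare
$$

In particular, the number of zeros of a quadratic form in at least three variables is divisible by $p$. Such a form therefore has a nontrivial zero, which is the quadratic case of Chevalley's theorem.

## 4. The construction

From now on, put
$$
D=q^{m-1}+q^{m-1-i}.
$$

**Proposition 4.** *If $m\ge4$ and $1\le i\le\lfloor m/2\rfloor$, then some nonzero $f\in\mathcal P_D$ has $N(f)=D$.*

The idea is to start with a quadratic function $\varphi$ suited to $i=\lfloor m/2\rfloor$, whose surplus of zeros over the average lies entirely in a subspace $U$ of codimension $j$. We then parametrize $U$ by a linearized polynomial of degree $q^j$. This multiplies the surplus of zeros by $q^j$, and it multiplies the excess of the degree over $q^{m-1}$ by at most the same factor.

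*Proof.* Subspaces and dimensions are over $\mathbb F_q$, and $\operatorname{Tr}$ is the trace from $K$ to $\mathbb F_q$. Put
$$
h=\lfloor m/2\rfloor,\qquad r=m-1-h,\qquad j=h-i .
$$
Then $2r<m$, $\ 0\le j<h$, and $r+j=m-1-i$.

**Step 1: a quadratic form.** Choose $\gamma\in K$ with $\gamma+\gamma^{q^{m-h}}\ne0$; this is possible because $q^{m-h}<|K|$. Let $Q(x)=\operatorname{Tr}(\gamma x^{1+q^h})$. Its polar form is
$$
B(x,y)=Q(x+y)-Q(x)-Q(y)=\operatorname{Tr}\big(yL(x)\big),\qquad L(x)=\gamma x^{q^h}+(\gamma x)^{q^{m-h}}.
$$
We have $L(1)\ne0$, and $L$ is a polynomial of degree at most $q^{m-2h}$ in $x^{q^h}$. Hence $\dim\ker L\le m-2h$.

For a subspace $S$, the orthogonal space $S^\perp$ with respect to $B$ has codimension $\dim L(S)$. Thus
$$
\dim S-(m-2h)\ \le\ \operatorname{codim}S^\perp\ \le\ \dim S. \tag{4}
$$

**Step 2: three subspaces.** There is a subspace $W$ of dimension $r$ on which $Q$ vanishes. Indeed, suppose that $Q$ vanishes on a subspace $S$ with $\dim S<r$. Then $S\subseteq S^\perp$, and a complement of $S$ in $S^\perp$ has dimension at least $m-2(r-1)\ge3$. This complement contains some $z\ne0$ with $Q(z)=0$, and $Q$ vanishes on $S+\mathbb F_qz$. Starting from $S=0$ and repeating, we obtain $W$.

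Put $X=W^\perp\supseteq W$. By (4),
$$
\dim X\ge m-r>r,\qquad \operatorname{codim}X\ge h-1\ge j .
$$
Choose a subspace $U\supseteq X$ of codimension $j$. By (4) again, $\operatorname{codim}U^\perp\ge2h-j>j$. So $U\not\subseteq U^\perp$, that is, $B$ is not identically zero on $U\times U$.

**Step 3: many zeros in $U$.** Let $A$ be a uniformly random linear form on $K$ that vanishes on $W$, and put $\varphi=Q+A$. Each point of $W$ is a zero of $\varphi$, and each other point is a zero with probability $1/q$. So we can fix $A$ such that $\varphi$ has more than $|X|/q$ zeros in $X$.

For $x\in K$ and $w\in W$,
$$
\varphi(x+w)=\varphi(x)+B(x,w).
$$
Thus $\varphi$ is constant on each coset of $W$ inside $X$. Its number of zeros in $X$ is therefore a multiple of $q^r$. Since $|X|/q$ is also a multiple of $q^r$, that number is at least $|X|/q+q^r$.

On each coset of $W$ outside $X$, the function $\varphi$ is affine and nonconstant, so it vanishes at exactly a fraction $1/q$ of the points. Consequently,
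$$
\#\{x\in U:\varphi(x)=0\}\ \ge\ |U|/q+q^r. \tag{5}
$$
Also, $\varphi$ is not identically zero on $U$, because $\varphi(x+y)-\varphi(x)-\varphi(y)=B(x,y)$.

**Step 4: parametrizing $U$.** The polynomials $M(x)=\sum_{a=0}^{j}\mu_ax^{q^a}$ with $\mu_a\in K$ form a space of dimension $m(j+1)$. Each defines a linear map on $K$, and the requirement $M(K)\subseteq U$ imposes $mj$ homogeneous linear conditions. So some nonzero $M$ satisfies it. This $M$ has at most $q^j$ roots. It therefore maps $K$ onto $U$, and every fibre has size $q^j$.

The function $f=\varphi\circ M:K\to\mathbb F_q$ is thus nonzero. By (5), its number of zeros is at least
$$
q^j\big(q^{m-j-1}+q^r\big)=D .
$$

**Step 5: the degree.** The linear form $A\circ M$ equals $\operatorname{Tr}(\lambda x)$ for some $\lambda\in K$, and so has degree at most $q^{m-1}$. The rest of $f$ is
$$
Q(M(x))=\sum_{a,b=0}^{j}\operatorname{Tr}\Big(\gamma\,\mu_a\,\mu_b^{q^h}\,x^{q^a+q^{b+h}}\Big).
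$$
In each term, the difference $t=(b+h)-a$ lies between $h-j=i$ and $h+j\le m-i$.

Expand the traces and reduce using $x^{q^m}=x$. Each resulting monomial has the form $x^{q^{a'}+q^{b'}}$ with $0\le a'<b'\le m-1$ and $b'-a'\in\{t,m-t\}$. Hence $b'-a'\ge i$, and the monomial has degree at most $q^{m-1}+q^{m-1-i}=D$.

So $f$ is represented by a nonzero element of $\mathcal P_D$. It has at least $D$ zeros, and hence exactly $D$. $\blacksquare$

## 5. Proofs of the theorems

### Gap sequences

For positive integers $g_1,\dots,g_k$ with sum $m$, let $[g_1,\dots,g_k]$ be the integer whose base-$q$ word is
$$
1\,0^{g_1-1}\ 1\,0^{g_2-1}\cdots1\,0^{g_k-1}.
$$
We call $g_1,\dots,g_k$ the *gaps*. A lexicographically larger gap sequence gives a smaller integer.

Suppose that $E$ has this form. A word with a digit greater than $1$ has a shift exceeding $E$, while a word beginning with $0$ is less than $E$. This gives the following criterion.

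> $(*)$ A nonzero exponent is admissible if and only if its digits are $0$ or $1$ and every rotation of its cyclic gap sequence is lexicographically at least the gap sequence of $E$.

We also need the number $T_k$ of $0/1$ words of length $m$ with $k$ ones and all cyclic gaps greater than $i$. Such a word with one marked $1$ is specified by the position of the mark and a composition of $m$ into $k$ parts greater than $i$. Therefore
$$
T_k=\frac mk\binom{m-ki-1}{k-1}\quad\text{for }1\le k\le\Big\lfloor\frac m{i+1}\Big\rfloor, \tag{6}
$$
and $T_k=0$ for larger $k$.

### Proof of Theorem 1

The hypotheses give $1\le i\le s$ and
$$
\ell(s+1)<m<(\ell+1)(i+1).
$$
Put $b=m-1-i-s$. Since $\ell\ge3$, it follows that
$$
b>s+1,\qquad s+1<2(i+1),\qquad \lfloor m/(i+1)\rfloor=\ell. \tag{7}
$$
Here $E=n-\delta=D+q^s=[i,b,s+1]$.

**Lemma 5.** *The nonzero admissible exponents are exactly the cyclic shifts of*

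- **(a)** *the words $[g_1,\dots,g_k]$ with all gaps greater than $i$;*
- **(b)** *the word $[i,m-i]$ and the words $[i,m-i-t,t]$ with $i<t\le s+1$.*

*Proof.* In the listed words, every gap exceeds $i$ except the first gap in (b). The words in (b), as displayed, are at most $E$. So all the listed words are admissible by $(*)$.

Conversely, in an admissible word every gap is at least $i$, and every gap equal to $i$ is followed cyclically by a gap of at least $b$. If the word is not of type (a), rotate it so that $g_1=i$. Then $g_2\ge b$, and so
$$
g_3+\dots+g_k\le s+1 .
$$
Each of $g_3,\dots,g_k$ is thus followed by a gap of at most $s+1<b$, and must itself exceed $i$. Since $s+1<2(i+1)$, there is at most one such gap. The word is therefore of type (b). $\blacksquare$

*Bose distance.* The exponent $E$ is of type (b), with $t=s+1$. So $E$ is admissible and $d_B=\delta$.

*Dimension.* There are $s-i+2$ words in (b). Each has exactly one gap equal to $i$, so together they have $m(s-i+2)$ distinct shifts. Counting also the exponent $0$, we obtain from (3), (6) and (7) that
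$$
\dim\mathcal C_\delta=1+m(s-i+2)+\sum_{k=1}^{\ell}T_k .
$$
Since $T_1+T_2=\frac m2(m-2i+1)$, this is the stated formula.

*Minimum distance.* Let $0\ne f\in\mathcal P_E$. By Lemma 5 and (7), every admissible exponent has at most $\max(3,\ell)=\ell$ ones. So each monomial of $f$ is a product of at most $\ell$ of the linear maps $x\mapsto x^{q^a}$.

In coordinates over $\mathbb F_q$, the function $f$ is therefore a polynomial of degree at most $\ell$ in $m$ variables. We may take its coefficients in $\mathbb F_q$, by applying to them a linear projection of $K$ onto $\mathbb F_q$. Lemma 3 now gives
$$
v(N(f))\ge e(m/\ell-1)>es .
$$
Thus $pq^s$ divides $N(f)$. It also divides $D$, because $m-1-i>s$. Since
$$
N(f)\le\deg f\le D+q^s<D+pq^s,
$$
we conclude that $N(f)\le D$.

Proposition 4 gives an element of $\mathcal P_D\subseteq\mathcal P_E$ that attains this bound. By (2), $d=n-D=\delta+q^s$. $\blacksquare$

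### Proof of Theorem 2

Now $E=D=[i,m-i]$. Every nonzero $f\in\mathcal P_D$ has $N(f)\le D$. So Proposition 4 and (2) give $d=\delta$, and hence also $d_B=\delta$.

By $(*)$, a nonzero exponent is admissible exactly when it is a shift of $[i,m-i]$ or a $0/1$ word with all gaps greater than $i$. For $k\ge1$ with $k\ne2$, there are thus $T_k$ admissible words with $k$ ones. For $k=2$, the condition is that both gaps are at least $i$. The count (6), with $i-1$ in place of $i$, gives $\frac m2(m-2i+1)$ such words. Adding these counts and the exponent $0$ gives the stated dimension. $\blacksquare$

## 6. Finding a minimum-weight word

For $q=2$, Berman, Shany and Tamo [3] replaced Berlekamp's nonconstructive argument by $O(m^3)$ algorithms, some of them randomized, in the following cases: $i=2$; $i=3$ with $m$ even; $i=4$ with $4\mid m$. They also gave a construction for $2i\mid m$. Our proof covers all parameters, although we do not claim their running time.

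**Corollary 6.** *Fix $q$, and let $K$ be given by an irreducible polynomial of degree $m$ over $\mathbb F_q$. For every code in Theorem 1 or Theorem 2, a polynomial with $O(m^2)$ terms representing a minimum-weight word can be computed deterministically in time polynomial in $m$.*

*Proof.* Follow the proof of Proposition 4. Apart from linear algebra and arithmetic in $K$, it requires three searches.

- The element $\gamma$ can be found in any basis of $K$, because $\gamma\mapsto\gamma+\gamma^{q^{m-h}}$ is a nonzero linear map.
- Each vector $z$ in Step 2 can be found among the $q^3$ vectors of a three-dimensional subspace of the complement.
- In Step 3, only the form induced by $A$ on $X/W$ matters, and $\dim X/W\le(m-h+1)-r=2$. So we test at most $q^2$ forms at no more than $q^2$ points each, and extend a successful one to $K$.

It remains to translate $f$ so that $f(0)\neq0$. The bilinear form $f(x+y)-f(x)-f(y)=B(M(x),M(y))$ is nonzero. Hence $f(a)\ne0$ for some $a$ that is a basis vector or a sum of two, possibly equal, basis vectors. Output $f(x+a)$. Its exponents have base-$q$ digit sum at most $2$, so it has $O(m^2)$ terms. $\blacksquare$

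**Remark.** Linearized polynomials with a prescribed image belong to the classical theory of Ore [9]. Composition with such a polynomial also appears in the "up-conversion" theorem of Peterson and Weldon, as presented in [3]. There it is applied to a codeword supported in a subspace, and it raises the designed distance. Here it is applied to the restriction of a quadratic function, and it lowers the designed distance.
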